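\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\fei}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Transonic Shocks among Entropy Solutions]
{Global Uniqueness and Stability of Transonic Shocks in Nozzles among
Entropy Solutions of Steady Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady potential flow in a straight divergent nozzle of any
dimension and cross-section, with symmetric supersonic inflow and uniform
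pressure at the exit. We show that if the gas does not flow back through the
exit, then every entropy solution is spherically symmetric and has at most
one shock. Here entropy solutions are $BV$ flows satisfying a pointwise
condition of Oleinik type, except at planar wave interactions. A priori they
may contain infinitely many intersecting shocks, supersonic pockets and
centered rarefaction waves, whereas earlier results assume a single
shock-front with smooth flow on both sides. We also prove a H\"older
stability estimate with respect to the exit pressure which needs no closeness
assumption, and we show by an example that backflow has to be excluded.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The purpose of this paper is to determine the steady potential flows through
a divergent nozzle with symmetric supersonic inflow and uniform back
pressure, without prescribing the wave pattern. The spherical transonic
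shock, familiar from the theory of the de Laval nozzle \cite{CF}, turns out
to be the only pattern that can occur.

It costs nothing to work in a slightly more general geometry. Let $n\ge2$,
and let $\Sigma$ be a connected, relatively compact $C^2$ domain, possibly
without boundary, in a smooth Riemannian manifold $(M,g)$ of dimension $n-1$.
For a smooth positive function $\lambda$, the nozzle is
\[
\Omega=(r^0,r^1)\times\Sigma\quad\text{with the metric}\quad
G=dr^2+\lambda(r)^2g .
\]
Its wall is $\Gamma=(r^0,r^1)\times\p\Sigma$, with outward unit normal $N$.
Its entry and exit are $\Sigma^i=\{r^i\}\times\bar\Sigma$, $i=0,1$. We call
the sets $\{r=\mathrm{const}\}\cap\bar\Omega$ slices. The straight divergent
nozzles in $\R^n$ are given by $M=\mathbf S^{n-1}$ and $\lambda=r$, and the
straight ducts by $M=\R^{n-1}$ and $\lambda=1$.

Let $\fei$ be the velocity potential, and write $u=\nabla\fei$, $e=\p_r$ and
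$u_r=\langle u,e\rangle$. For a polytropic gas with $\gamma>1$ and Bernoulli
constant $b_0$, the equation of motion is
\begin{equation}\label{eq}
\di\big(\rho(|u|)\,u\big)=0,\qquad
\rho(q)=\Big(1+(\gamma-1)\big(b_0-\tfrac12q^2\big)\Big)^{\frac1{\gamma-1}}.
\end{equation}
The pressure is $p=\rho^\gamma/\gamma$, and the sound speed $c$ is given by
$c^2=\rho^{\gamma-1}$. Let $q_{\max}$ be the speed at which $\rho$ vanishes,
and put $j(q)=q\rho(q)$. Then
\[
\frac{dp}{dq}=-j(q),\qquad j'(q)=\rho\Big(1-\frac{q^2}{c^2}\Big).
\]
Thus $j$ increases in the subsonic range $(0,c_*)$ and decreases in the
supersonic range $(c_*,q_{\max})$, where $c_*$ is the critical speed.

Transonic shocks in nozzles have mostly been studied as small perturbations
of symmetric ones; see \cite{BF,ChF} and the references therein. For
potential flow, uniqueness in the large was considered by Chen and Yuan
\cite{CYu} in ducts, by Liu and Yuan \cite{LY} in three-dimensional straight
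divergent nozzles, and by Han, Long and Yuan \cite{HLY} on surfaces of
revolution. For the two-dimensional Euler system, which we do not treat, see
\cite{FGX,FLY}. In \cite{CYu,HLY,LY} the competing solution has exactly one
shock-front, this front is a $C^1$ graph over the cross-section, and $\fei$
is $C^2$ on both sides of it. Oblique shock systems, Mach configurations and
secondary shocks are thus excluded by definition. We remove these
assumptions.

Fix $u^0\in(c_*,q_{\max})$. The conditions at the entry and on the wall are
\begin{equation}\label{bc}
\fei=u^0r^0,\quad u=u^0e\quad\text{on }\Sigma^0,\qquad\qquad
\langle u,N\rangle=0\quad\text{on }\Gamma .
\end{equation}
A uniform back pressure corresponds to
\begin{equation}\label{exit}
|u|=v_1\quad\text{on }\Sigma^1
\end{equation}
with a constant $v_1$, and the absence of backflow to the hypothesis
\[
\tag{$H$} u_r\ge0\quad\text{on }\Sigma^1 .
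\]
Put $a_0=\lambda(r^0)^{n-1}j(u^0)$. We assume throughout that
$a_0<\lambda(r)^{n-1}j(c_*)$ on $[r^0,r^1]$, which is automatic if $\lambda$
is nondecreasing. The equation $\lambda(r)^{n-1}j(v)=a_0$ then has two smooth
roots $v^+(r)<c_*<v^-(r)$. We set
\[
v_e=v^+(r^1).
\]

We now describe the class of solutions. A \emph{weak solution} is a Lipschitz
function $\fei$ on $\bar\Omega$, with $u\in BV(\Omega)$ and
$\|u\|_{L^\infty}<q_{\max}$, which satisfies \eqref{eq} in the sense of
distributions. Boundary conditions on $u$ refer to its trace and hold almost
everywhere. An \emph{adapted chart} at $x_0\in\bar\Omega$ is a system of
$C^2$ coordinates $x=(x_1,x')$ centered at $x_0$, in which $x_1=r-r(x_0)$,
the $x'$ are coordinates on $M$, $G(x_0)$ is Euclidean, and
$\Sigma=\{x_n>0\}$ if $x_0\in\bar\Gamma$. We write $D\fei$ for the coordinate
gradient.

A \emph{planar wave} is a function on Euclidean $\R^n$ of the form
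\[
V(x)=b\cdot x+sL(\theta)
\]
which satisfies $\|\nabla V\|_{L^\infty}<q_{\max}$ and solves \eqref{eq} in
the sense of distributions. Here $(s,\theta)$ are the polar coordinates of
the projection of $x$ onto a two-dimensional subspace $P$, and $b\perp P$.
The function $L$ is continuous, periodic and piecewise $C^2$, and $L'$ may
only jump downwards. So a planar wave is any finite configuration of constant
states, compressive shocks and Prandtl--Meyer fans around a common edge.

\begin{definition}\label{d1}
Let $\fei$ be a weak solution. A point $x_0\in\bar\Omega$ is
\emph{compressive} if, in some adapted chart, for every $\eps>0$ there is a
neighborhood $\mathcal U$ of $x_0$ such that
\begin{equation}\label{comp}
\big(D\fei(x)-D\fei(y)\big)\cdot(x-y)\le\eps|x-y|
\quad\text{for a.e. }x,y\in\mathcal U\cap\Omega .
\end{equation}
A point $x_0\in\Omega\cup\Gamma$ is a \emph{wave center} if, in some adapted
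chart, $\fei(x)=\fei(x_0)+V(x)+o(|x|)$, where $V$ is a nonlinear planar wave,
even in $x_n$ if $x_0\in\Gamma$. We call $\fei$ an \emph{entropy solution} if
every point of $\bar\Omega$ is compressive or a wave center.
\end{definition}

Condition \eqref{comp} holds where $u$ is continuous. It also holds on a
$C^1$ front with continuous one-sided velocities across which the gas slows
down, so transonic shock solutions in the sense of \cite{LY} are entropy
solutions. Moreover, Oleinik's condition $\nabla^2\fei\le KG$ for a Lipschitz
function implies both $u\in BV(\Omega)$ and \eqref{comp} at every point.
Under this condition the shocks may even be dense. Wave centers are admitted
in order to include the centered fans produced by shock interactions, which
violate Oleinik's condition. For related entropy conditions in transonic
flow, see \cite{FN}.

The symmetric solutions are well known; see \cite[pp.~488--489]{ChF}.

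\begin{lemma}\label{special}
Let $\fei^-(r)=u^0r^0+\int_{r^0}^rv^-$, and for $R\in[r^0,r^1]$ let
\[
\fei_R(r)=\begin{cases}\fei^-(r),& r\le R,\\
\fei^-(R)+\int_R^rv^+,& r\ge R.\end{cases}
\]
For $R\in(r^0,r^1]$ this is an entropy solution of \eqref{eq}--\eqref{bc}
satisfying $(H)$. Its exit speed is $v_e$ if $R<r^1$, and $v^-(r^1)$ if
$R=r^1$. The value $\fei_R(r^1)$ is strictly increasing in $R$.
\end{lemma}

\begin{proof}
We have $\lambda^{n-1}j(\fei_R')=a_0$ on both sides of $r=R$, and
$v^+<v^-$. Also $\p_R\fei_R(r^1)=v^-(R)-v^+(R)$.
\end{proof}

In particular, the exit speed does not depend on the position of the shock,
as was pointed out in \cite[\S2.2]{BF} and \cite{HLY}. Lemma 1.1(2) and
Theorem 1.1 in the March 2009 version of \cite{LY} assert an open interval of
exit speeds, each of which determines that position, and therefore need
correction. The interval is the single point $v_e$, and uniqueness can only
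hold up to the parameter $R$. Our main result establishes this uniqueness
among all entropy solutions, and it needs only a one-sided bound at the exit.

\begin{theorem}\label{thm1}
Let $\fei$ be an entropy solution of \eqref{eq}--\eqref{bc}. Suppose that
either

{\rm(a)} $|u|\ge v_e$ on $\Sigma^1$ and $(H)$ holds, or

{\rm(b)} $|u|\le v_e$ on $\Sigma^1$.

\noindent Then $\fei=\fei_R$ for some $R\in(r^0,r^1]$.

Consequently, under $(H)$, the entropy solutions of \eqref{eq}--\eqref{exit}
are exactly the $\fei_R$ with $r^0<R<r^1$ if $v_1=v_e$. The only one is
$\fei^-$ if $v_1=v^-(r^1)$, and there is none for any other $v_1$.
\end{theorem}

Thus for $v_1=v_e$ there is one and only one solution satisfying $(H)$ for
each value in $(\fei_{r^0}(r^1),\fei^-(r^1))$ of the potential at a fixed
point of the exit. Also, under $(H)$, a nonuniform exit speed is possible
only if it takes values on both sides of $v_e$.

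Case (a) is the case $\eps=0$ of the following estimate.

\begin{theorem}\label{thm2}
There are constants $C,\beta>0$, depending only on the nozzle, $\gamma$,
$b_0$ and $u^0$, with the following property. Let $\fei$ be an entropy
solution of \eqref{eq}--\eqref{bc} which satisfies $(H)$ and
\[
|u|\ge v_e-\eps\quad\text{on }\Sigma^1,\qquad 0\le\eps\le\tfrac12 .
\]
Let $R\in[r^0,r^1]$ be the largest number such that $\fei=\fei^-$ for
$r\le R$. If $R<r^1$, then
\begin{equation}\label{stab}
\|\fei-\fei_R\|_{L^\infty(\Omega)}\le
C\exp\Big(\frac{C}{r^1-R}\Big)\,\eps^\beta .
\end{equation}
For $\eps>0$ we also have
$\|\fei-\fei_R\|_{L^\infty(\Omega)}\le C/|\log\eps|$, whatever $R$ is.
\end{theorem}

The constants do not depend on the total variation of $u$, the number of
shocks, or the distance from vacuum. Our last result shows that $(H)$ cannot
be dropped, even in the class of \cite{LY}.

\begin{theorem}\label{thm3}
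Let $n\ge2$, $\lambda=r$, and let $\Sigma\subset\mathbf S^{n-1}$ be a
hemisphere. There are $r^0$, $r^1$, $u^0$ and $v_1\in(v_e,c_*)$ for which
\eqref{eq}--\eqref{exit} has at least two entropy solutions that are not
spherically symmetric. Each has a single $C^2$ shock-front, is $C^2$ up to
the boundary on both sides of it, and is subsonic behind it.
\end{theorem}

As in \cite{CYu,LY}, we compare $\fei$ with the symmetric flow whose shock
passes through the foremost point of the disturbance. The maximum principle
used there is not available once there are further shocks, but one half of it
survives. Since an entropy shock is a concave ridge of $\fei$, a smooth
subsonic potential can touch $\fei$ from below only where $\fei$ is itself
smooth and subsonic. A relative entropy argument in the spirit of \cite{Da},
applied to the radial momentum, shows that the foremost disturbance is a
normal shock. Conservation of mass replaces the missing half of the maximum
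principle. This is carried out in Section 2, and the example is constructed
in Section 3.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Throughout this section $\fei$ is an entropy solution of
\eqref{eq}--\eqref{bc}. For $x\in\bar\Omega$, let $\K(x)$ be the set of
essential cluster values of $u$ at $x$. These sets are nonempty and compact,
and their graph is closed. At almost every boundary point $x$ the trace of
$u$ lies in $\K(x)$. Hence a closed condition satisfied by the trace on
$\Gamma$, $\Sigma^0$ or $\Sigma^1$ is satisfied, at \emph{every} point $x$ of
the closure of that set, by some element of $\K(x)$. Likewise \eqref{comp}
extends to all $x,y\in\mathcal U\cap\bar\Omega$, with $D\fei(x)$ and
$D\fei(y)$ replaced by arbitrary cluster values.

We shall use an elementary fact about jumps. For a fixed tangential speed
$\tau$, the normal mass flux
\[
J(t)=t\,\rho\big(\sqrt{\tau^2+t^2}\big)
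\]
is odd in $t$ and satisfies $J'=\rho(1-t^2/c^2)$. For $t>0$ it first
increases and then decreases. So two different normal velocities with the
same flux have the same sign. The one of smaller modulus has $t^2<c^2$, and
the other has $t^2>c^2$.

The first lemma adapts familiar properties of semiconcave functions
(cf. \cite{CS}).

\begin{lemma}\label{l1}
Let $x_0$ be compressive and $\xi\in\K(x_0)$. In the adapted chart:

{\rm(i)} $\fei(x)\le\fei(x_0)+\xi\cdot x+o(|x|)$ for $x\in\bar\Omega$.

{\rm(ii)} If $x_0\in\bar\Gamma$, then $\xi_n\le0$.

{\rm(iii)} If the restriction of $\fei$ to the slice through $x_0$ has a
local minimum at $x_0$, then $\xi$ is a multiple of $e$.
\end{lemma}

\begin{proof}
Taking $y=x_0$ in \eqref{comp} gives
$D\fei(x)\cdot x\le\xi\cdot x+\eps|x|$ almost everywhere near $x_0$. The
domain is locally convex in the chart, so integration along rays gives (i).

For (ii), write $x=y+x_ne_n$ with $y$ on the wall, and choose a cluster value
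at $y$ which is tangent to the wall. Its $n$-th component is $o(1)$ as
$y\to x_0$. So \eqref{comp} gives $\p_n\fei(x)\le o(1)$, which proves (ii).

Under the assumption of (iii), part (i) gives $\xi\cdot z\ge0$ for all $z$
with $z_1=0$, subject to $z_n\ge0$ if $x_0\in\bar\Gamma$. Together with (ii)
this gives $\xi_2=\dots=\xi_n=0$.
\end{proof}

Wave centers are handled by the next lemma, which rests on the classical
structure of centered waves (cf. \cite{CF,ER}).

\begin{lemma}\label{l2}
Let $V$ be a nonlinear planar wave.

{\rm(i)} There is no $\xi$ with $|\xi|<c_*$ such that $V(x)\ge\xi\cdot x$ on
$\R^n$.

{\rm(ii)} Suppose that $V=vx_1$ for $x_1\le0$, where $v>c_*$, and let
$v^+<c_*$ satisfy $j(v^+)=j(v)$. Then $V(z)\le v^+z_1$ for some $z$ with
$z_1>0$.
\end{lemma}

\begin{proof}
The speed is given by $q^2=|b|^2+L^2+L'^2$, and \eqref{eq} reads
\begin{equation}\label{ode}
(\rho L')'+\rho L=0
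\end{equation}
in the sense of distributions on the circle. With $Z=L'^2-c^2$, this gives
$Z(L''+L)=0$ on the smooth pieces.

(i) Such a $\xi$ has the form $b+\eta$ with $\eta\in P$. Let
$L_0(\theta)=\eta\cdot(\cos\theta,\sin\theta)$. Then $\min(L-L_0)\ge0$, while
$\min L\le0$ because $\int\rho L\,d\theta=0$. So $\min(L-tL_0)=0$ for some
$t\in[0,1]$. At a zero of $L-tL_0$, the derivative $L'$ cannot jump
downwards. Hence it is continuous there, and the velocity is the subsonic
vector $b+t\eta$. Therefore $Z<0$, $L''+L=0$ and $L=tL_0$ nearby. The zero
set is thus open and closed, so $V$ is linear, a contradiction.

(ii) The function $V-vx_1$ has constant derivatives in the directions of
$P^\perp$ and vanishes on a half-space. So it is invariant under translations
in $P^\perp$. As it is not identically zero, we get $e_1\in P$ and $b=0$. We
may assume that $L=v\cos\theta$ for $\pi/2\le\theta\le3\pi/2$. We may also
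assume that $L>0$ for $|\theta|<\pi/2$, since otherwise there is nothing to
prove. By \eqref{ode}, $\rho L'$ decreases continuously and strictly from
$j(v)$ to $-j(v)$ on $[-\pi/2,\pi/2]$. Let $\theta_0$ be its zero, and
consider the measure $\sigma=L''+L$. It vanishes near $\theta_0$, where
$Z<0$.

On $(\theta_0,\pi/2)$ we have $L'<0$. Where $Z\ne0$ on a smooth piece, the
state is constant and $Z'=-2LL'>0$. At a jump, including a possible one at
$\pi/2$, $|L'|$ increases, so $Z$ passes from a negative to a positive value.
Hence $Z$ is nondecreasing, and there are two possibilities on
$(\theta_0,\pi/2]$. If there is a jump, then $\sigma$ is a single negative
atom. If there is none, then $\sigma$ is carried by the interval $\{Z=0\}$.
In the interior of this interval $L'=-c$, and Bernoulli's law says that
$(\gamma+1)c^2+(\gamma-1)L^2$ is constant. This gives
$\sigma=2L/(\gamma+1)>0$.

In both cases $\sigma$ has one sign on $(\theta_0,\pi/2]$. Since $L'<0$, the
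speed decreases in $\theta$ through a fan and increases across a jump. So
this sign is that of $q(\theta_0)-v$, and $\sigma$ vanishes there if
$q(\theta_0)=v$. The reflection $\theta\mapsto-\theta$ gives the same
conclusion on $[-\pi/2,\theta_0)$. Thus $\sigma$ has one sign and is
supported in $[-\pi/2,\pi/2]$. But $\int\cos\theta\,d\sigma=0$ over the
circle, so $\sigma=0$ for $|\theta|<\pi/2$. Therefore $L=q\cos\theta$ there,
with a constant $q$ such that $j(q)=j(v)$. Since $V$ is nonlinear, $q=v^+$.
\end{proof}

We can now prove the one-sided maximum principle. Let
\[
Q[\chi]=c^2\Delta\chi-\nabla^2\chi(\nabla\chi,\nabla\chi),
\qquad c=c(|\nabla\chi|),
\]
so that $Q[\fei]=0$ is the nondivergence form of \eqref{eq}.

\begin{lemma}\label{l3}
Let $\chi$ be $C^2$ near $x_0\in\Omega\cup\Gamma$, with
$|\nabla\chi(x_0)|<c_*$. Suppose that $\fei-\chi$ has a local minimum at
$x_0$ relative to $\bar\Omega$. Then $Q[\chi](x_0)\le0$ if $x_0\in\Omega$,
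and $\p_N\chi(x_0)\ge0$ if $x_0\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta=\nabla\chi(x_0)$. Suppose first that $x_0\in\Gamma$ and
$\eta_n=-\p_N\chi(x_0)>0$. At a wave center we would have
$V(x)\ge(\eta-\eta_ne_n)\cdot x$ for $x_n\ge0$, hence on $\R^n$ by evenness.
This contradicts Lemma \ref{l2}(i). At a compressive point, Lemma \ref{l1}(i)
gives $\xi_n\ge\eta_n>0$ for $\xi\in\K(x_0)$, which contradicts Lemma
\ref{l1}(ii).

Now let $x_0\in\Omega$. By Lemma \ref{l2}(i) the point is compressive, and by
Lemma \ref{l1}(i) we have $\K(x_0)=\{\eta\}$. So near $x_0$ the velocity
takes its values in a small subsonic ball, on which \eqref{eq} is uniformly
elliptic. By difference quotients and the De Giorgi--Nash and Schauder
estimates \cite{GT}, $\fei$ is smooth near $x_0$. Since
$\nabla^2\chi\le\nabla^2\fei$ at $x_0$, we get $Q[\chi]\le Q[\fei]=0$ there.
\end{proof}

Next we locate the first shock.

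\begin{lemma}\label{l4}
Let $R$ be as in Theorem \ref{thm2}, and suppose that $R<r^1$. Then there is
a point $x_0$ on the slice $\{r=R\}$ such that
\begin{equation}\label{tip}
\liminf_{x\to x_0,\ r(x)>R}\frac{\fei(x)-\fei^-(R)}{r(x)-R}\le v^+(R).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{tip} fails at every point of the slice. We write
$v=v^-$.

\smallskip
\textsc{Step 1.} We show that $\K(x_0)=\{v(R)e\}$ for every $x_0$ on the
slice.

If $x_0$ were a wave center, then $R>r^0$ and $V=v(R)x_1$ for $x_1\le0$.
Lemma \ref{l2}(ii) would then give \eqref{tip}; at the wall we use evenness
to arrange that $z_n\ge0$. So $x_0$ is compressive.

Since $\fei$ is constant on the slice, $\K(x_0)$ consists of multiples of $e$
by Lemma \ref{l1}(iii). At every point $y$ of the slice we have
$v(R)e\in\K(y)$; for $R=r^0$ this comes from \eqref{bc}. Applying
\eqref{comp} with $y=(0,x')$ gives $\p_1\fei(x)\le v(R)+o(1)$ for $x_1>0$.
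Hence
\[
t_0e\in\K(x_0)\subset\{te\,|\,t_0\le t\le v(R)\}
\]
for some $t_0$. By Lemma \ref{l1}(i) and the failure of \eqref{tip}, we have
$t_0>v^+(R)$.

Let $\phi_\delta(x)=(\fei(\delta x)-\fei(x_0))/\delta$. Consider a bounded
subset of $\{x_1>0\}$, intersected with $\{x_n>0\}$ if $x_0\in\bar\Gamma$.
Uniformly on this set, as $\delta\to0$,
\[
D_{x'}\phi_\delta=o(1),\qquad \p_1\phi_\delta\ge t_0-o(1),\qquad
\phi_\delta\le t_0x_1+o(1).
\]
Also $\phi_\delta=0$ for $x_1=0$. Integrating in $x_1$, we see that
$D\phi_\delta\to t_0e_1$ in $L^1_{\rm loc}$. The mass flux through the slice
is $j(v(R))$. Passing to the limit in the weak form of \eqref{eq} in
$\{r>R\}$, with this boundary flux, we obtain $j(t_0)=j(v(R))$. Hence
$t_0=v(R)$.

\smallskip
\textsc{Step 2.} Let $\bar u=v(r)e$, and let $\bar p(r)$ be the corresponding
pressure. By Step 1 and compactness, $|u-\bar u|$ is as small as we wish in
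$\Omega'=\Omega\cap\{R<r<R+h\}$, provided that $h$ is small. Also the trace
of $u$ on $\{r=R\}$ is $\bar u$. Put $u'=u-u_re$, and consider the $BV$ field
\[
F=\rho\,(u_r-v)\,u+(p-\bar p)\,e .
\]
Since $j'(v)<0$, Taylor expansion gives, in $\Omega'$,
\begin{equation}\label{coer}
\langle F,e\rangle=\tfrac12j'(v)(u_r-v)^2-\tfrac12\rho(v)|u'|^2
+O(|u-\bar u|^3)\le-C^{-1}|u-\bar u|^2 .
\end{equation}

We compute $\di F$ by Vol'pert's chain rule \cite[Theorem 3.96]{AFP}. For a
$C^1$ function of a bounded $BV$ map, this rule says that the diffuse part of
the derivative is given by the classical formula, and the jump part by the
difference of the one-sided values. The diffuse part and the jump part of
$\di(\rho u)$ vanish separately. Let $\kappa=\lambda'/\lambda$, so that
$\nabla_ue=\kappa u'$ and $\di e=(n-1)\kappa$. The two terms containing
$\nabla^2\fei(u,e)$ cancel, and the diffuse part of $\di F$ is the function
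\[
\kappa\rho|u'|^2+(n-1)\kappa(p-\bar p)-\frac{dv}{dr}\big(\rho u_r-j(v)\big).
\]
Its linear part in $u-\bar u$ is
$-\big((n-1)\kappa j(v)+\frac{d}{dr}j(v)\big)(u_r-v)$, which vanishes because
$\lambda^{n-1}j(v)$ is constant. So the diffuse part is $O(|u-\bar u|^2)$.

At almost every jump point, $u^+-u^-$ is parallel to the normal $\nu$, and
the normal velocities $t^\pm=\langle u^\pm,\nu\rangle$ have a common flux
$m=J(t^\pm)\ne0$. Here $u^+$ is the value on the side into which $\nu$
points, and we orient $\nu$ so that $m>0$. Either alternative in Definition
\ref{d1} gives $t^+<t^-$. Hence $t^-$ exceeds the sound speed of the state
$u^-$. As $u^-$ is close to $ve$, this forces $\langle\nu,e\rangle>0$. The
density of the jump part of $\di F$ is therefore
\[
\big(m(t^+-t^-)+p^+-p^-\big)\langle\nu,e\rangle
=\langle\nu,e\rangle\int_{t^+}^{t^-}\big(J(t)-m\big)\,dt\ \ge0 .
\]

Thus $\di F\ge-C|u-\bar u|^2$ in $\Omega'$. The normal trace of $F$ vanishes
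on the wall and on $\{r=R\}$. The Gauss--Green formula and \eqref{coer} give
\[
\int_{\{r=s\}}|u-\bar u|^2\le C\int_{\{R<r<s\}}|u-\bar u|^2
\quad\text{for a.e. }s\in(R,R+h).
\]
By Gronwall's inequality $u=\bar u$ in $\Omega'$, which contradicts the
definition of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\ell=r^1-R>0$. All constants below depend only on the
nozzle, $\gamma$, $b_0$ and $u^0$. Trivially
\begin{equation}\label{triv}
\|\fei-\fei_R\|_{L^\infty}\le2q_{\max}\ell .
\end{equation}
So it suffices to prove \eqref{stab} for small $\eps>0$; the case $\eps=0$
follows in the limit. The logarithmic bound follows from \eqref{stab} if
$\ell\ge2C/(\beta|\log\eps|)$, and from \eqref{triv} otherwise.

\smallskip
\textsc{Step 1.} \emph{Barriers.} Let $\Omega_R=\Omega\cap\{r>R\}$. For $a$
near $a_0$, let $\psi_a(r)$ be the subsonic solution of
\[
\lambda^{n-1}j(\psi_a')=a,\qquad\psi_a(R)=\fei^-(R).
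\]
Then $Q[\psi_a]=0$, $\psi_{a_0}=\fei_R$ in $\Omega_R$, and
$C^{-1}\le\p_a\psi_a'\le C$. There are $\delta_0,\Lambda>0$ such that,
wherever $|\nabla\zeta|\le\delta_0$, the potential $\psi_a+\zeta$ is subsonic
and
\[
Q[\psi_a+\zeta]\ge\mathcal P[\zeta]:=
\Lambda^{-1}\operatorname{tr}(\nabla^2\zeta)_+
-\Lambda\operatorname{tr}(\nabla^2\zeta)_--\Lambda|\nabla\zeta| .
\]
Here $X_\pm\ge0$ are the positive and negative parts of a symmetric tensor
$X$. Call a $C^2$ function $\zeta$ a \emph{barrier} if
$|\nabla\zeta|\le\delta_0$, $\mathcal P[\zeta]>0$, and $\p_N\zeta<0$ on the
wall. (Using only barriers that stay in the range of ellipticity is an idea
familiar from \cite{Sa}.) By Lemma \ref{l3}, $\fei-\psi_a-\zeta$ has no local
minimum with $R<r<r^1$ if $\zeta$ is a barrier.

Choose $h\in C^2(\bar\Sigma)$ with $\p_Nh<0$. For large $k$ and then small
$\tau'>0$, the function $\tau(\exp(kr)+\tau'h)$ is a barrier for all small
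$\tau>0$. Letting $\tau\to0$, we get
\begin{equation}\label{min}
\min_{R\le r\le s}(\fei-\psi_a)=
\min\Big\{0,\ \min_{r=s}(\fei-\psi_a)\Big\},\qquad R<s\le r^1 .
\end{equation}

\smallskip
\textsc{Step 2.} \emph{A lower bound.} Fix $a$ by $\psi_a'(r^1)=v_e-2\eps$,
so that $0<a_0-a\le C\eps$. Put $W=\fei-\psi_a$. We claim that $W\ge0$ in
$\Omega_R$. Otherwise, by \eqref{min}, $W$ attains its minimum at some
$x_0\in\Sigma^1$. This point is compressive. By Lemma \ref{l1}(iii), and by
Lemma \ref{l1}(i) in the direction $-e$,
\begin{equation}\label{exitK}
\K(x_0)\subset\{te\,|\,t\le\psi_a'(r^1)\}.
\end{equation}
But by the hypotheses at the exit, $\K(x_0)$ contains a vector $\xi$ with
$\langle\xi,e\rangle\ge0$ and $|\xi|\ge v_e-\eps$. This is a contradiction.

\smallskip
\textsc{Step 3.} \emph{$W$ is small at one point.} Suppose that
$\fei\ge\psi_{a_0+\eps}$ on the slice $r=R+\ell/2$. By \eqref{min}, the same
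inequality holds for $R\le r\le R+\ell/2$. This contradicts Lemma \ref{l4},
since $\psi_{a_0+\eps}'(R)>v^+(R)$. So there is a point $y_0$ with
\begin{equation}\label{small}
r(y_0)=R+\ell/2,\qquad W(y_0)\le C\eps\ell .
\end{equation}

\smallskip
\textsc{Step 4.} \emph{Spreading of positivity.} Call a geodesic ball
$B_s(z)$ \emph{admissible} if $s\le s_0$, $B_s(z)\subset\Omega$ and
$\overline{B_{8s}(z)}\subset\{R<r<r^1\}$. Here $s_0$ is a small constant, and
the larger ball may cross the wall. We claim that there is
$\vartheta\in(0,1)$ such that, for admissible balls and $0<m\le s$,
\begin{equation}\label{growth}
W\ge m\ \text{ in }B_s(z)\quad\Longrightarrow\quad
W\ge\vartheta m\ \text{ in }B_{7s}(z)\cap\bar\Omega .
\end{equation}
Let $d$ be the distance from $z$, and on $\{s\le d\le8s\}$ put
\[
\zeta=\vartheta_1m\big((d/s)^{-k}-8^{-k}\big).
\]
Since $d\,\nabla^2d$ is bounded, $\mathcal P[\zeta]>0$ for a large constant
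$k$. We then fix $\vartheta_1\in(0,1]$ with $k\vartheta_1\le\delta_0$, which
gives $|\nabla\zeta|\le\delta_0$. At wall points with $d\le8s$ we have
$\p_Nd>0$. Indeed, otherwise $z$ would lie outside $\Omega$ or within
$O(s^2)$ of the $C^2$ wall, which is impossible for small $s_0$. So $\zeta$
is a barrier. As $W\ge\zeta$ for $d=s$ and for $d=8s$, we get $W\ge\zeta$ in
between. This proves \eqref{growth}.

\smallskip
\textsc{Step 5.} \emph{Conclusion.} Let
$\delta=\max_{\overline{\Omega_R}}W\le2q_{\max}\ell$, and assume that
$\delta>0$. Starting from a maximum point, move away from the wall and from
the nearer end of $\Omega_R$. This gives a curve $z(t)$, $0\le t\le c_1\ell$,
of speed at most one, with
$\operatorname{dist}(z(t),\p\Omega_R)\ge c_1t$. Here $c_1>0$ is a small
constant. The balls with center $z(t)$ and radius $c_1t/9$ are admissible.
Since $|\nabla W|\le2q_{\max}$, we have $W\ge\delta/2$ on the ball with
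$t=c_2\delta$, for a small constant $c_2$. We take its radius as the initial
value of $m$.

Now increase $t$ repeatedly by the factor $1+c_1/9$. After at most
$C\log(C\ell/\delta)$ steps the radius is comparable to $\ell$. We then keep
the radius fixed and move the center in steps no longer than the radius.
Since $\Sigma$ is a connected $C^2$ domain, at most $C/\ell$ further
admissible balls bring us to one whose sevenfold enlargement contains $y_0$.
Each ball of this chain lies in the sevenfold enlargement of the preceding
one. By \eqref{growth} and \eqref{small},
\[
\vartheta^{\,C\log(C\ell/\delta)+C/\ell}\,\delta\le C\eps\ell .
\]
Hence $\delta\le C\exp(C/\ell)\eps^\beta$ for a constant $\beta\in(0,1)$.
Since $W\ge0$ and $|\psi_a-\fei_R|\le C\eps$ in $\Omega_R$, this proves
\eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textsc{Case} (a). Theorem \ref{thm2} with $\eps=0$ gives $\fei=\fei_R$, and
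$R=r^0$ is excluded by \eqref{bc}.

\textsc{Case} (b). On the exit we have $\rho u_r\le j(|u|)\le j(v_e)$. By
conservation of mass, the mean value of $\rho u_r$ over the exit is
$a_0\lambda(r^1)^{1-n}=j(v_e)$. Hence $u=v_ee$ almost everywhere on
$\Sigma^1$, and Case (a) applies.

A constant exit speed falls under (a) or (b), so the remaining assertions
follow from Lemma \ref{special}.
\end{proof}

\begin{remark}
Definition \ref{d1} imposes a condition at every point. We have not proved
Theorem \ref{thm1} for all $BV$ solutions for which one only knows that
$t^+<t^-$ at almost every jump point. For example, for $n\ge3$ the definition
does not admit a conical expansion centered at a vertex.
\end{remark}

\begin{remark}
If $|u|\le v^-(r)$ in $\Omega$, then the classification under $(H)$ and
\eqref{exit} does hold for such $BV$ solutions, provided that the points of
the exit are compressive. Indeed, let $w=\fei-\fei_{r^0}$. Then
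\[
E:=\langle\rho u-j(v^+)e,\nabla w\rangle\ge
\big(j(|u|)-j(v^+)\big)\big(|u|-v^+\big)\ge0,
\]
and $E=0$ only for $u=v^\pm e$. If $v_1\le v_e$, then $u=v_ee$ on the exit as
in Case (b), and testing the equation with $w$ gives $E\equiv0$. If
$v_1>v_e$, we test with $(k-w)_+$, where $k=\min_{\Sigma^1}w$. We find that
$E=0$ on $\{w<k\}$, so $(k-w)_+$ is a nonincreasing function of $r$ alone. It
cannot vanish near the exit, for then $w$ would have a local minimum on
$\Sigma^1$, which is excluded as in \eqref{exitK}. So again $E\equiv0$. Thus
$\fei$ depends only on $r$, and $\fei'\in\{v^+,v^-\}$ jumps only downwards.
This means that $\fei=\fei_R$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}

We construct a weak source in an almost uniform stream, behind a very strong
shock. Write $x=(x_1,x')\in\R^n$, $r=|x|$ and $s=|x'|$. Let $B$ be the unit
ball, and fix $\alpha\in(0,1)$. All function spaces in this section consist
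of functions invariant under the orthogonal transformations of $x'$. Such a
solution in a spherical shell is even in $x_n$, so its restriction to
$\{x_n>0\}$ satisfies the slip condition. Let $\mathcal H$ be the space of
harmonic functions in $C^{2,\alpha}(\bar B)$.

\smallskip
\textsc{Step 1.} \emph{The map $h\mapsto\p_1h|_{\p B}$ from $\mathcal H$ to
$C^{1,\alpha}(\p B)$ has a bounded right inverse.} That axial symmetry
prevents a loss of derivatives in this problem was observed by Kan, Magnanini
and Onodera \cite{KMO}. We include a proof. Let $k\in C^{1,\alpha}(\bar B)$
be the harmonic extension of the boundary datum, and set
\[
m(x)=-\int_0^1t^{n-2}\,\p_1k(x_1,tx')\,dt\ \in C^\alpha(\bar B).
\]
Then $(n-1)m+s\p_sm=-\p_1k$, and $\Delta k=0$ gives $\p_1(sm)=\p_sk$. So the
field $(k,mx')$ is the gradient of a harmonic function $h$, which we
normalize by $h(0)=0$. We have $\nabla\p_1h=\nabla k\in C^\alpha(\bar B)$ and
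\[
D^2_{x'}h=mI+(s\p_sm)\,\frac{x'\otimes x'}{s^2}.
\]
The factor $s\p_sm=-\p_1k-(n-1)m$ is in $C^\alpha(\bar B)$ and vanishes for
$s=0$. So the last term is in $C^\alpha(\bar B)$ too, and
$h\in\mathcal H$ with the required bound.

\smallskip
\textsc{Step 2.} \emph{An incompressible flow.} Expand $h\in\mathcal H$ as
$\sum h_l$ in homogeneous harmonic polynomials. For $0<R<1/4$ put
\[
T_Rh=\sum_{l\ge1}\frac{l}{l+n-2}\Big(\frac Rr\Big)^{2l+n-2}h_l .
\]
This function is harmonic for $r>R^2$, and $\p_r(h+T_Rh)=0$ on $r=R$. As
$R\to0$, the operator $T_R:\mathcal H\to C^{2,\alpha}(\{1/2\le r\le1\})$
tends to zero in norm. Let $\Phi(r)$ satisfy $\Phi'=r^{1-n}$, and consider
the equation
\[
|\nabla(h+T_Rh+\mu\Phi)|^2=1\quad\text{on }\p B .
\]
For $R=\mu=0$ it is solved by $h=x_1$, and its linearization there has a
bounded right inverse by Step 1. By the implicit function theorem, for small
$R,\mu>0$ it has a solution $h$ near $x_1$, at which the linearization still
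has a bounded right inverse.

Fix such $R$ and $\mu<1/2$. Let $A=\{R<r<1\}$ and $\psi_0=h+T_Rh+\mu\Phi$.
Then
\begin{equation}\label{limit}
\Delta\psi_0=0\ \text{ in }A,\qquad
\p_r\psi_0=\mu R^{1-n}\ \text{ on }r=R,\qquad
|\nabla\psi_0|^2=1\ \text{ on }r=1,
\end{equation}
and $\nabla\psi_0$ is close to $e_1$ on $r=1$. The linearization of
\eqref{limit} is the operator
\begin{equation}\label{lin}
w\mapsto\big(\Delta w,\ \p_rw|_{r=R},\
2\nabla\psi_0\cdot\nabla w|_{r=1}\big)
\end{equation}
from $C^{2,\alpha}(\bar A)$ to
$C^\alpha\times C^{1,\alpha}\times C^{1,\alpha}$. It also has a bounded right
inverse. Indeed, we first match the first two components by a function
vanishing on $r=1$, and then correct the third by a function $k+T_Rk$ with
$k\in\mathcal H$.

\smallskip
\textsc{Step 3.} \emph{The shock.} Take $r^0=R/2$ and $r^1=1$. For small
$\eps>0$, choose the supersonic speed $u^0$ so that $a_0=\eps\mu\rho(0)$. As
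$\eps\to0$, the function $v^-$ converges to the constant $q_{\max}$ together
with all its derivatives in $r$. Let $f_\eps$ be the inverse of the function
$r\mapsto\fei^-(r)-\fei^-(R)$, and let $f_0(t)=R+t/q_{\max}$. For $\psi$ near
$\psi_0$ in $C^{2,\alpha}(\bar A)$ and $\omega\in\mathbf S^{n-1}$, define
\[
f(\omega)=f_\eps\big(\eps\psi(R\omega)\big),\qquad
X(r\omega)=\Big(r+\frac{1-r}{1-R}\big(f(\omega)-R\big)\Big)\omega .
\]
For small $\eps$, $X$ is a $C^{2,\alpha}$ diffeomorphism of $\bar A$ onto
$\{f(\omega)\le r\le1\}$. On this set we put
\[
\fei^+=\fei^-(R)+\eps\,\psi\circ X^{-1},\qquad
U=\nabla(\psi\circ X^{-1}).
\]
By construction $\fei^+=\fei^-$ on the front $S=\{r=f(\omega)\}$. Let $\nu$
be the unit normal of $S$ that is close to $\omega$, and let
$\tilde\rho=\rho(\eps|U|)/\rho(0)$. Equation \eqref{eq}, the
Rankine--Hugoniot condition, and \eqref{exit} with $v_1=\eps$ become
\[
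\di(\tilde\rho U)=0,\qquad
\tilde\rho\,U\cdot\nu=\mu f^{1-n}\,\omega\cdot\nu\ \text{ on }S,\qquad
|U|^2=1\ \text{ on }r=1 .
\]

Pulled back by $X$, these conditions form an equation
$\mathcal F(\eps,\psi)=0$ with values in
$C^\alpha\times C^{1,\alpha}\times C^{1,\alpha}$. The map $\mathcal F$ is
differentiable in $\psi$, and both $\mathcal F$ and $D_\psi\mathcal F$ are
continuous up to $\eps=0$. For $\eps=0$ the map $X$ is the identity, the
equation is \eqref{limit}, and its derivative at $\psi_0$ is \eqref{lin}. The
implicit function theorem therefore gives solutions $\psi_\eps\to\psi_0$.

Let $\fei$ be equal to $\fei^-$ ahead of $S$ and to $\fei^+$ behind it, and
restrict it to $\{x_n>0\}$. Behind $S$ the speed is $O(\eps)$, while ahead of
$S$ the normal velocity is close to $q_{\max}$. So $S$ is a compressive
transonic shock, and $\fei$ is an entropy solution of
\eqref{eq}--\eqref{exit}. From $j(v_e)=\eps\mu\rho(0)$ we get
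$v_e=\eps\mu(1+o(1))<v_1<c_*$. The exit velocity divided by $\eps$ is close
to $e_1$. Hence $\fei$ is not spherically symmetric, and its reflection in
$x_1$ is a different solution with the same data. This proves Theorem
\ref{thm3}. \qed

\end{document}
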